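\documentclass[nofootinbib,aps,prd,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Nontrivial Symmetries in $f(R,\phi,X)$ Cosmology with Arbitrary Spatial Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We classify the variational point symmetries of vacuum FLRW cosmologies with Lagrangian density $f(R,\phi,X)$, for any spatial curvature and with the lapse kept as a dynamical variable. We leave out only the theories that are equivalent to one or two scalars with quadratic kinetic terms. This extends the recent classification of the spatially flat models $f_1(\phi)R+f_2(\phi,X)$. When the Hessian of $f$ with respect to $(R,X)$ is nondegenerate, we prove that the flat models with a symmetry form seven families. Their algebras have dimension one, two, three or five, with the single exception of $R^{3/2}X^{-1/4}$, whose algebra is infinite-dimensional. Dimension five occurs only for $R^mX^n$. With spatial curvature we obtain eight families, and the largest dimension is four, reached only by $R^{3/2}X^{1/2}$. The curved models linear in $R$ are classified as well. We use the Noether charges, without setting them to zero, to derive general solutions. These include $f=(R-c)^{3/2}g(X)$ with an arbitrary kinetic function and any curvature.
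\end{abstract}

\maketitle

\section{Introduction}

Recent measurements of baryon acoustic oscillations have renewed the interest in dynamical dark energy \cite{desi}. Two of the most studied sources of accelerated expansion are scalar fields with a nonlinear kinetic term, known as $k$-essence \cite{kinf}, and nonlinear functions of the Ricci scalar. Both are contained in the Lagrangian density $f(R,\phi,X)$, where $X=-\frac12\pd_\mu\phi\,\pd^\mu\phi$ \cite{BBLS}. With a free function of three variables, a principle is needed to single out models whose dynamics can be understood analytically.

Noether symmetries supply one. On a Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) background the field equations follow from a point-like Lagrangian. Finding all the functions for which this Lagrangian has a symmetry is a group classification problem in the sense of Ovsiannikov \cite{ovs}. The answer depends on the treatment of the lapse, since fixing it in the action hides the charges that are conserved only on the constraint surface \cite{CDT}.

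For pure $f(R)$ gravity the problem has been studied in \cite{CdF,PTB,DCT}. In particular, $R^2$, $R^{3/2}$ and $(R-2\Lambda)^{3/2}$ were found in \cite{PTB} to keep a symmetry in the presence of spatial curvature. Flat $k$-essence and Horndeski models were analysed with a fixed lapse in \cite{CDS,MCV}. For $f(R,\phi,X)$, symmetries have been computed for selected forms of the function, in spherical symmetry \cite{BBC} and in cosmology \cite{Shamir}. The work closest to ours is that of Lueiza-Colip\'i, Dimakis and Paliathanasis \cite{LDP}. They kept the lapse free and classified the flat models $f_1(\phi)R+f_2(\phi,X)$ with $f_{2,XX}\neq0$. They found algebras of dimension up to three and derived the solutions of vanishing charge. The dynamics of one of these models is examined in \cite{LDLP}.

In this study we remove both the linearity in $R$ and the spatial flatness. We make no ansatz for $f$, for the generator or for the gauge function, and we prove that the resulting lists are exhaustive. From \cite{LDP} we take the free lapse and the treatment of $X$ as a coordinate. The problem becomes tractable in variables where the curvature enters as an additive constant and the rescaling of the scale factor grades the generators. Among the results are theories with a free function and three symmetries, a symmetric family containing the Einstein--Hilbert term, and generators that depend explicitly on the curvature.

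The paper is organized as follows. Section \ref{s2} fixes the notion of symmetry. In Section \ref{s3} we construct the minisuperspace and reduce the symmetry criterion to one equation. Section \ref{s4} contains the classification, which is summarized in Tables \ref{t1} and \ref{t2}. General solutions are derived in Section \ref{s5}, and Section \ref{s6} gives our conclusions. Two steps of the proof are placed in the appendices.

\section{Variational symmetries and the lapse}\label{s2}

Let $L(Q,\dot Q)$ be a Lagrangian and $\xi=\chi\pd_t+\xi^I\pd/\pd Q^I$ a vector whose components depend on $t$ and $Q$. It is a variational point symmetry if, for some gauge function $F(t,Q)$,
\begin{equation}\label{crit}
 \mathrm{pr}^{(1)}\xi(L)+L\frac{d\chi}{dt}=\frac{dF}{dt},
\end{equation}
where the prolongation adds to $\xi$ the term $(\dot\xi^I-\dot Q^I\dot\chi)\,\pd/\pd\dot Q^I$ \cite{Olver}. For $\chi=0$ the conserved charge is $I=\xi^I\pd L/\pd\dot Q^I-F$.

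Every Lagrangian of the form $\frac{1}{2N}G_{ij}\dot q^i\dot q^j-NV(q)$ admits the time reparametrizations
\begin{equation}\label{xinf}
 \xi_\infty=\chi(t)\pd_t-\dot\chi(t)N\pd_N .
\end{equation}
Their charge vanishes on the constraint, and we count symmetries modulo these vectors.

All functions are taken to be real analytic, and the classification is local. We shrink the domain whenever needed to avoid the zeros of a function that does not vanish identically. Symmetries are counted on a domain small enough that further restriction adds none. Noninteger powers refer to absolute values. Theories related by a redefinition $\phi\to\tilde\phi(\phi)$ are identified.

\section{$f(R,\phi,X)$ minisuperspace}\label{s3}

Consider the action $\int f(R,\phi,X)\sqrt{-g}\,d^4x$ with $f_R\neq0$, a field $\phi(t)$, and the metric
\begin{equation}
 ds^2=-N^2dt^2+a^2\left(\frac{dr^2}{1-kr^2}+r^2d\Omega^2\right).
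\end{equation}
Subscripts on functions denote partial derivatives. We impose the definitions of $R$ and $X$ with Lagrange multipliers, whose values are $f_R$ and $f_X$. After an integration by parts we obtain
\begin{equation}\label{L0}
 L=\frac{1}{2N}\left(-12a\dot a\,\frac{d(af_R)}{dt}+a^3f_X\dot\phi^2\right)-Na^3U+6kNaf_R,\qquad U=Rf_R+Xf_X-f .
\end{equation}
The theories fall into three classes according to the Hessian of $f$ in $(R,X)$, whose determinant is $\Delta=f_{RR}f_{XX}-f_{RX}^2$.
\begin{enumerate}
\item $\Delta\neq0$. This is the generic class. It contains the sum of any nonlinear function of $R$ and any nonlinear function of $X$, as well as $f_1(\phi,X)R+f_2(\phi,X)$ with $f_{1,X}\neq0$.
\item $f_{RR}=f_{RX}=0$ and $f_{XX}\neq0$. These are the models of \cite{LDP}, which we treat in Section \ref{slin}.
\item The Hessian vanishes, or $\Delta=0$ and $f_{RR}\neq0$. Then $f_X$ and $U$ are functions of $(f_R,\phi)$ alone, and the theory describes one or two scalars with quadratic kinetic terms. Like the quintessence case in \cite{LDP}, this class is not considered. For two-field models see \cite{ABL}.
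\end{enumerate}

Let $\Delta\neq0$. Variation of \eqref{L0} with respect to $R$ and $X$ then returns the definitions of these quantities. Moreover, we can replace $(N,a,R,X)$ by the coordinates
\begin{equation}\label{vars}
 \cN=Naf_R,\qquad u=a^2,\qquad v=a^2f_R^2,\qquad M=a^4f_Rf_X .
\end{equation}
The Lagrangian becomes
\begin{equation}\label{L1}
 L=\frac{1}{2\cN}\left(-3\dot u\dot v+M\dot\phi^2\right)-\cN\,(\Theta-6k),\qquad \Theta(u,v,M,\phi)=\frac{a^2U}{f_R}.
\end{equation}
From $dU=R\,df_R+X\,df_X-f_\phi\,d\phi$ we find, with $\theta=a^2/f_R$,
\begin{equation}\label{dict}
 u\Theta_u=\theta\left(Rf_R-\tfrac32f\right),\quad v\Theta_v=\theta\left(\tfrac12f-Xf_X\right),\quad M\Theta_M=\theta Xf_X,\quad \Theta_\phi=-\theta f_\phi .
\end{equation}
In particular $\Theta_M\neq0$, and
\begin{equation}\label{euler}
 D\Theta=\Theta,\qquad D=u\pd_u+v\pd_v+2M\pd_M .
\end{equation}
A function $\Phi$ with $D\Phi=d\,\Phi$ is said to have degree $d$. Conversely, a function $\Theta$ of degree one defines $U(f_R,f_X,\phi)$, and $f$ is its Legendre transform in the first two arguments. Throughout, the free functions and constants are understood to make this transform regular.

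In Appendix \ref{A} we show that $F$ is constant and that every symmetry is, modulo \eqref{xinf}, of the form
\begin{equation}\label{gen}
 \xi=A(u)\pd_u+B(v)\pd_v+C(\phi)\pd_\phi+(\delta-2C')M\pd_M+\delta\,\cN\pd_\cN,\qquad \delta=A'+B' .
\end{equation}
What remains of the criterion is the single equation
\begin{equation}\label{det}
 \hat\xi\,\Theta=6k\delta,\qquad \hat\xi:=\xi+\delta ,
\end{equation}
and the charge is
\begin{equation}\label{charge}
 I=-\frac{3}{N}\left(A\frac{d(af_R)}{dt}+\frac{B\dot a}{f_R}\right)+\frac{Ca^3f_X\dot\phi}{N}.
\end{equation}
From now on we display only the first three terms of \eqref{gen}, so that $D=u\pd_u+v\pd_v$. Brackets are computed separately in $u$, $v$ and $\phi$, and the operator associated with $[\xi_1,\xi_2]$ is $[\hat\xi_1,\hat\xi_2]$. The problem is formally invariant under $u\leftrightarrow v$, which we call the mirror map. By \eqref{dict}, equation \eqref{det} can also be written directly for $f$:
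\begin{equation}\label{detf}
 \frac Au\left(Rf_R-\tfrac32f\right)+\frac Bv\left(\tfrac12f-Xf_X\right)+\delta\left(Rf_R+2Xf_X-f\right)-Cf_\phi-2C'Xf_X=\frac{6k\delta f_R}{u}.
\end{equation}

\section{Symmetry Classification}\label{s4}

We call a symmetry \emph{gravitational} if $C=0$, and \emph{internal} if $A=B=0$. An internal symmetry obeys $C\Theta_\phi=2C'M\Theta_M$. As $\Theta_M\neq0$, this is a first order linear equation for $C$, so there is at most one independent internal symmetry. Any single $C\neq0$ can be set to $1$ by a redefinition of $\phi$.

\subsection{Gravitational symmetries: $k=0$}\label{sgrav}

In this subsection we use only that $\Theta$ is a nonzero function of degree one. For $k=0$, equation \eqref{det} is equivalent to
\begin{equation}\label{detrho}
 \xi(\rho)+2C'=0,\qquad \rho=\ln|M\Theta| ,
\end{equation}
while $D\rho=3$. Since $\hat D\Theta=3\Theta$, every symmetry $\xi$ produces the gravitational symmetry
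\begin{equation}\label{adD}
 [D,\xi]=(uA'-A)\pd_u+(vB'-B)\pd_v .
\end{equation}

We first show that \emph{two independent gravitational symmetries exist only if $\Theta$ is a monomial},
\begin{equation}\label{mono}
 \Theta=h(\phi)\,u^{c_1}v^{c_2}M^b,\qquad c_1+c_2+2b=1 .
\end{equation}
Indeed, two such symmetries and $D$ give the linear system
\begin{equation}\label{sys}
 \begin{pmatrix}A_1&B_1&\delta_1\\A_2&B_2&\delta_2\\u&v&2\end{pmatrix}
 \begin{pmatrix}\rho_u\\ \rho_v\\ M\rho_M\end{pmatrix}=\begin{pmatrix}0\\0\\3\end{pmatrix}.
\end{equation}

Suppose that $A_1B_2-A_2B_1\neq0$. The first two rows are then independent, and the right-hand side shows that the third is not a combination of them. The matrix is therefore invertible, and $\rho_u$, $\rho_v$, $M\rho_M$ depend only on $(u,v)$. Equality of mixed derivatives makes $M\rho_M$ constant. Applying $\pd_u\pd_v$ to \eqref{sys}, we see that $(\rho_{uuv},\rho_{uvv},\rho_{uv})$ lies in the kernel of the same matrix, so $\rho_{uv}=0$. The third row now makes $u\rho_u$ and $v\rho_v$ constant, which is \eqref{mono}.

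Suppose instead that $A_1B_2=A_2B_1$. If $A_1B_1\neq0$, separation of variables makes the two vectors linearly dependent. Up to the mirror map we thus have $B_1=B_2=0$. The Wronskian of $A_1$ and $A_2$ is nonzero, so $\rho_u=\rho_M=0$ and $v\rho_v=3$. This is again \eqref{mono}.

If $\Theta$ is not a monomial, the gravitational symmetries are therefore absent or are the multiples of one vector $\zeta$. By \eqref{adD}, $[D,\zeta]=\ell\zeta$ for some real $\ell$, that is,
\begin{equation}\label{zeta}
 \zeta=\alpha u^{1+\ell}\pd_u+\beta v^{1+\ell}\pd_v .
\end{equation}
We call $\ell$ the weight. If $\ell=0$ we must have $\alpha\neq\beta$, because $D$ is not a symmetry. We say that $\zeta$ is \emph{null} if $\alpha\beta=0$, and we then normalize the nonzero coefficient to one.

\subsection{Spatially flat models}

\paragraph{Monomials.} By \eqref{dict}, for a monomial $\Theta$ the ratios $Rf_R/f$ and $Xf_X/f$ are constant. Absorbing the dependence on $\phi$ into $X$, we arrive at
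\begin{equation}\label{fmono}
 f=cR^mX^n,\qquad mn(m+n-1)\neq0,
\end{equation}
where the inequality expresses $\Delta\neq0$. With $\Sigma=m+2n-1$, equation \eqref{detf} reads
\begin{equation}\label{detmono}
 \left(m-\tfrac32\right)\frac Au+\left(\tfrac12-n\right)\frac Bv+\Sigma\,(A'+B')=2nC' .
\end{equation}
For $\Sigma\neq0$ we introduce
\begin{equation}\label{xy}
 x=\int u^{\frac{2m-3}{2\Sigma}}du,\qquad y=\int v^{\frac{1-2n}{2\Sigma}}dv .
\end{equation}
The equation becomes $\pd_x\xi^x+\pd_y\xi^y=2nC'/\Sigma$, in which each term must be constant. There are exactly five symmetries,
\begin{equation}\label{five}
 \pd_x,\quad \pd_y,\quad \pd_\phi,\quad x\pd_x+\frac{\Sigma}{2n}\phi\pd_\phi,\quad y\pd_y+\frac{\Sigma}{2n}\phi\pd_\phi .
\end{equation}
For $\Sigma=0$ the equation is $(2m-3)A/u+mB/v=4nC'$, with solutions
\begin{equation}\label{three}
 \pd_\phi,\quad u\pd_u+\frac{2m-3}{4n}\phi\pd_\phi,\quad v\pd_v+\frac{m}{4n}\phi\pd_\phi .
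\end{equation}
These are all of them unless $m=3/2$ and $n=-1/4$, in which case $A(u)\pd_u$ is a symmetry for every $A$.

\paragraph{Possible generators for the other theories.} If there is no gravitational symmetry, \eqref{adD} vanishes. Every symmetry is then of the form $S_{p,r}+C\pd_\phi$, where
\begin{equation}
 S_{p,r}=\frac{2p-r}{3}\,u\pd_u+\frac{5r-4p}{3}\,v\pd_v ,
\end{equation}
and \eqref{detf} reduces to
\begin{equation}\label{scal}
 r\left(Rf_R+Xf_X\right)-pf=Cf_\phi+2C'Xf_X .
\end{equation}

If $\zeta$ exists, both $[D,\xi]$ and $[\zeta,\xi]$ are multiples of it for every symmetry $\xi$. There are two cases.
\begin{itemize}
\item For $\ell\neq0$, we subtract a multiple of $\zeta$ to obtain $A=A_0u$ and $B=B_0v$. The bracket with $\zeta$ then requires $\alpha\beta(A_0-B_0)=0$.
\item For $\ell=0$, we have $A=A_0u+\gamma\alpha\,u\ln u$ and $B=B_0v+\gamma\beta\,v\ln v$. The bracket with $\zeta$ equals $\gamma(\alpha^2u\pd_u+\beta^2v\pd_v)$, and since $\alpha\neq\beta$ it requires $\gamma\alpha\beta=0$.
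\end{itemize}
In both cases, modulo $\zeta$,
\begin{equation}\label{second}
 \xi=\kappa D+\lambda\eta+C\pd_\phi ,\qquad \lambda=0\ \text{ unless $\zeta$ is null}.
\end{equation}
For $\zeta=u^{1+\ell}\pd_u$ we have defined $\eta=-\ell^{-1}u\pd_u$ if $\ell\neq0$, and $\eta=u\ln u\,\pd_u$ if $\ell=0$. The mirror definition applies to $\zeta=v^{1+\ell}\pd_v$.

Note that $[D,\zeta]=\ell\zeta$ and $[\eta,\zeta]=-\zeta$, while $[D,\eta]$ is $0$ or $\zeta$. Hence, whether or not $\zeta$ exists, the $\pd_\phi$ part of the bracket of two symmetries is itself an internal symmetry. On a line, only the multiples of a nonzero vector field commute with it. Since the internal symmetries span at most one dimension, the functions $C$ span at most two. If they span two, there is an internal symmetry, which we normalize to $\pd_\phi$. The bracket with $\pd_\phi$ then shows that the other function can be taken as $C=\phi$.

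\paragraph{Integration.} Without $\zeta$, equation \eqref{scal} gives rows I and II of Table \ref{t1}. With $\zeta$, we use its invariants $\phi$, $z$ and $Y$, where
\begin{equation}\label{zY}
 z=\begin{cases}|\alpha v^{-\ell}-\beta u^{-\ell}|^{-1/\ell},&\ell\neq0,\\ (v^\alpha u^{-\beta})^{1/(\alpha-\beta)},&\ell=0,\end{cases}
 \qquad Y=M\,(uv)^{-1-\ell}z^{2\ell}.
\end{equation}
They satisfy $Dz=z$ and $DY=0$, and in the null case $\eta z=0$ and $\eta Y=Y$. By \eqref{detrho}, $\zeta$ is a symmetry exactly when $M\Theta=z^3G(\phi,Y)$. This is row III. The vector \eqref{second} is an additional symmetry exactly when
\begin{equation}\label{Geq}
 CG_\phi+(\lambda-2C')YG_Y+(3\kappa+2C')G=0 .
\end{equation}
For $C=1$ we obtain row IV.

In the remaining case $G_\phi=0$ and $C=\phi$, so that $(2-\lambda)YG_Y=(3\kappa+2)G$. One possibility is $\lambda=2$ and $\kappa=-2/3$ with $G(Y)$ arbitrary, which is row V. Otherwise $G$ is a power of $Y$. This makes $\Theta$ a monomial if $\ell\alpha\beta=0$, and gives row VI if $\ell\alpha\beta\neq0$.

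\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
 & Theory & Symmetry vectors & Conditions\\ \hline\hline
I & $f=e^{-p\phi}g(e^{r\phi}R,e^{r\phi}X)$ & $S_{p,r}+\pd_\phi$ & -\\ \hline
II & $f_\phi=0,\ \ rRf_R+(r-2)Xf_X=pf$ & $\pd_\phi,\ \ S_{p,r}+\phi\pd_\phi$ & -\\ \hline
III & $M\Theta=z^3G(\phi,Y)$ & $\zeta$ & -\\ \hline
IV & $M\Theta=z^3e^{-3\kappa\phi}G(e^{-\lambda\phi}Y)$ & $\zeta,\ \ \kappa D+\lambda\eta+\pd_\phi$ & $\lambda\alpha\beta=0$\\ \hline
V & $M\Theta=z^3G(Y)$ & $\zeta,\ \ \pd_\phi,\ \ 2\eta-\frac23D+\phi\pd_\phi$ & $\alpha\beta=0$\\ \hline
VI & $M\Theta=c\,z^3Y^{1+3\kappa/2}$ & $\zeta,\ \ \pd_\phi,\ \ \kappa D+\phi\pd_\phi$ & $\ell\alpha\beta\neq0$\\ \hline
VII & $f=cR^mX^n$ & \eqref{five} if $\Sigma\neq0$;\ \ \eqref{three} if $\Sigma=0$ & also $A(u)\pd_u$ if $(m,n)=(\frac32,-\frac14)$\\ \hline
\end{tabular}
\caption{All theories with $\Delta\neq0$ that admit a point symmetry for $k=0$. The functions $g$ and $G$ are arbitrary. The full algebra of a theory is that of the most symmetric row to which it belongs.}\label{t1}
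\end{table}

We have thus proved that \emph{Table \ref{t1} is complete}. The algebra has dimension $0$, $1$, $2$, $3$ or $5$, except for $f=cR^{3/2}X^{-1/4}$, where it is infinite-dimensional. Dimension five occurs exactly for $f=cR^mX^n$ with $m+2n\neq1$.

Several rows have a simple form in terms of $f$. For null $\zeta$, equation \eqref{detf} gives
\begin{align}
 (2+\ell)Rf_R+2(1+\ell)Xf_X&=\left(\tfrac52+\ell\right)f &&\text{if }\zeta=u^{1+\ell}\pd_u,\\
 (1+\ell)Rf_R+(1+2\ell)Xf_X&=\left(\tfrac12+\ell\right)f &&\text{if }\zeta=v^{1+\ell}\pd_v.
\end{align}
Row V consists of the $\phi$-independent solutions. For example, each of
\begin{equation}
 R^{3/2}g(X),\qquad X^{1/2}g(R),\qquad R^{5/4}g(X/R),\qquad R^{1/2}g(X/R)
\end{equation}
has three symmetries for an arbitrary function $g$. Among the models linear in $R$, three symmetries occur only for a pure power of $X$ in the Einstein frame.

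As an example with $\zeta$ not null, take $\ell=-1/2$ with $A=2a$ and $B=2af_R$. Equation \eqref{detf} becomes $3Rf_R+2Xf_X-4f+R=0$, and therefore
\begin{equation}\label{EH}
 f=R+R^{4/3}g\!\left(\phi,XR^{-2/3}\right),\qquad I=-\frac{6a}{N}\frac{d}{dt}\left[a(1+f_R)\right].
\end{equation}
This family contains the Einstein--Hilbert term. It extends the symmetry of $R+X^2$, called $\xi_3$ in \cite{LDP}, to a free function of two variables. It includes $R+c_1R^{4/3}+c_2X^2$, and the row VI models $R+cR^mX^n$ with $3m+2n=4$.

\subsection{Spatially curved models}

For $k\neq0$ the vector \eqref{adD} need not be a symmetry. We distinguish two cases according to $\delta$.

\paragraph{All symmetries have $\delta=0$.} Then $k$ drops out of \eqref{det}, and the algebra is the part of the flat algebra with $\delta=0$. Its elements are
\begin{equation}
 \alpha\pd_u+\beta\pd_v+rS+C\pd_\phi,\qquad S=S_{2,1}=u\pd_u-v\pd_v .
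\end{equation}
By \eqref{adD}, the translation $\alpha\pd_u+\beta\pd_v$ and the vector $rS+C\pd_\phi$ are symmetries separately. For a monomial, \eqref{detmono} gives row (f) of Table \ref{t2}.

Assume now that $\Theta$ is not a monomial. There is then at most one gravitational symmetry. Since there is also at most one internal symmetry, the symmetries $rS+C\pd_\phi$ span at most two dimensions.

Suppose first that no translation is a symmetry. A span of dimension one gives row (a) or (b), by \eqref{scal}. A span of dimension two contains an internal symmetry $\pd_\phi$. The bracket with it makes $C'$ constant, which gives row (c).

A translation alone gives row (d). Any further symmetry $rS+C\pd_\phi$ has $C\neq0$, and its bracket with the translation requires $r\alpha\beta=0$. One such symmetry gives row (e). With two of them the translation is null, say $\pd_u$. Then $\Theta=\Theta(v,M)$ obeys both $v\Theta_v+2C'M\Theta_M=0$, with $C'$ constant, and \eqref{euler}. It would be a monomial, contrary to assumption.

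\paragraph{Some symmetry has $\delta\neq0$.} In Appendix \ref{B} we prove that $\Theta_u$ or $\Theta_v$ must then be a nonzero constant. Up to the mirror map,
\begin{equation}\label{exc}
 \Theta-6k=c\,\bar u+v\,G(\phi,Y),\qquad \bar u=u-\frac{6k}{c},\qquad Y=\frac{M}{v^2},\qquad G_Y\neq0 .
\end{equation}
By \eqref{dict}, these are the theories $f=(R-c)^{3/2}g(\phi,X)$, in which the curvature is absorbed by a shift of $a^2$. Equation \eqref{det} and its derivative with respect to $u$ read
\begin{gather}
 c(\bar uA)'+c\bar uB'+B(G-2YG_Y)+v\left[CG_\phi-2C'YG_Y+\delta\,(YG)_Y\right]=0,\label{e1}\\
 c(\bar uA)''+cB'+vA''(YG)_Y=0.\label{e2}
\end{gather}

If $A''=0$, then \eqref{e2} gives $A=p\bar u+\alpha$ and $B=-2pv+\beta$, so $\delta=-p$. Equation \eqref{e1} splits into
\begin{equation}\label{e3}
 CG_\phi+(3p-2C')YG_Y=3pG,\qquad c\alpha+\beta(G-2YG_Y)=0 .
\end{equation}
Consider a solution of the first equation with $p=1$. If the theory has an internal symmetry, we normalize it to $\pd_\phi$ and find $G=c'Y^b$, which is row (h). If it has none, then $C\neq0$, because $C=0$ implies $G=h(\phi)Y$, which has one. Setting $C=1$ gives row (g). The second equation has a nonzero solution only if $G=\text{const}+h(\phi)Y^{1/2}$. This function admits an internal symmetry, so it belongs to row (h) with $b=1/2$, and the solution is $\pd_v$.

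If $A''\neq0$, then \eqref{e2} makes $(YG)_Y$ constant. Were this constant nonzero, applying $\pd_u\pd_v$ and then $\pd_u$ to \eqref{e2} would give $A'''=0$ and $(\bar uA)'''=3A''=0$. Hence it vanishes, and after a redefinition of $\phi$ we have $G=c'/Y$. Now \eqref{e1} yields $B=-2pv$, $C'=3p$ and $A=p\bar u+\alpha/\bar u$. This is row (h) with $b=-1$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
 & Theory & Symmetry vectors & Conditions\\ \hline\hline
(a) & $f=e^{-2r\phi}g(e^{r\phi}R,e^{r\phi}X)$ & $rS+\pd_\phi$ & -\\ \hline
(b) & $f=R^2g(\phi,X/R)$ & $S$ & -\\ \hline
(c) & $f=R^2g(XR^{2\lambda-1})$ & $\pd_\phi,\ \ S+\lambda\phi\pd_\phi$ & -\\ \hline
(d) & $\Theta=zG(\phi,M/z^2),\ \ z=\alpha v-\beta u$ & $\alpha\pd_u+\beta\pd_v$ & -\\ \hline
(e) & both (a) and (d) & $rS+\pd_\phi,\ \ \alpha\pd_u+\beta\pd_v$ & $r\alpha\beta=0$\\ \hline
(f) & $f=cR^mX^n$ & $\pd_\phi,\ \ S+\frac{m+n-2}{2n}\phi\pd_\phi$ & also $\pd_u$ if $m=\frac32$, $\pd_v$ if $n=\frac12$\\ \hline
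(g) & $\Theta=cu+ve^{3\phi}G(e^{-3\phi}M/v^2)$ & $W+\pd_\phi$ & -\\ \hline
(h) & $\Theta=cu+c'v^{1-2b}M^b$ & $\pd_\phi,\ \ W+\frac{3(b-1)}{2b}\phi\pd_\phi$ & also $\pd_v$ if $b=\frac12$, $\bar u^{-1}\pd_u$ if $b=-1$\\ \hline
\end{tabular}
\caption{All theories with $\Delta\neq0$ that admit a point symmetry for $k\neq0$, read in the same way as Table \ref{t1}. In rows (g) and (h), $c\neq0$ and $W=\bar u\pd_u-2v\pd_v$, and the mirror images are included.}\label{t2}
\end{table}

We conclude that \emph{Table \ref{t2} is complete}. For $k\neq0$ the algebra has dimension at most four, with equality only for $f=cR^{3/2}X^{1/2}$.

In terms of $f$, row (g) is $e^{-3\phi/2}(R-c)^{3/2}g(X)$, and row (h) is proportional to $(R-c)^{3/2}X^n$ with $b=2n/(2n+1)$. Rows (b), (d) and (g) thus contain $k$-essence extensions of the three $f(R)$ models of \cite{PTB}. The mirror images of row (h) with $b=1$ and $b=-1$ are, respectively,
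\begin{equation}
 f=c_1R\sqrt X+c_2X^{3/2},\qquad f=c_1R^{3/2}+c_2\sqrt X .
\end{equation}
The latter is $R^{3/2}$ gravity with a cuscuton \cite{cusc}.

\subsection{Theories linear in the Ricci scalar}\label{slin}

Let $f=f_1(\phi)R+f_2(\phi,X)$ with $f_{2,XX}\neq0$. The conformal map $g_{\mu\nu}\to|f_1|g_{\mu\nu}$ is a point transformation of the minisuperspace \cite{LDP}. Up to an overall sign, it brings the theory to $f=R+P(\phi,X)$ with $P_{XX}\neq0$. The Lagrangian is then \eqref{L1} with $v=u$, $M=u^2P_X$ and $\Theta=u(XP_X-P)$. By Appendix \ref{A}, the generators are $A(u)\pd_u+C(\phi)\pd_\phi$ with $\delta=2A'$, and they obey
\begin{equation}\label{lin}
 2A'(ur_2-6k)=Ar_1+ur_3,
\end{equation}
where
\begin{equation}
 r_1=XP_X+P,\qquad r_2=2XP_X-P,\qquad r_3=CP_\phi+2C'XP_X .
\end{equation}

For $k=0$, a symmetry with $C=0$ makes $r_1/r_2$ constant, so that $P=cX^\nu$ after a redefinition of $\phi$. For such a power, \eqref{lin} has three independent solutions, or two if $\nu=1/2$. For any other $P$, the bracket with $u\pd_u$ forces $A=pu$, and $3p(XP_X-P)=r_3$. Two independent solutions would include an internal one, $\pd_\phi$, and would lead back to a power. A single solution gives $P=e^{-3p\phi}g(e^{3p\phi}X)$, which is $g(X)$ or is equivalent to $g(X)/\phi^2$.

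This confirms that the minimally coupled list of \cite{LDP} is exhaustive. For $f_1=\phi^2$, the image of $P=g(X)$ is $f_2=-12X+\phi^4g(h(\phi)X)$. It has a symmetry for every $g$, whereas \cite{LDP} lists it only when $g$ is a power plus a constant.

For $k\neq0$, we claim that $A'=0$. If $r_2$ is constant, then $P=c+h(\phi)\sqrt X$. The terms in $\sqrt X$ give $A=pu$, and the remaining ones give $kp=0$.

If $r_2$ is not constant, we subtract \eqref{lin} at two points $(\phi,X)$ with different $r_2$. This gives an Euler equation for $A$, so $A=pu+\alpha u^{1+\ell}$ or $A=pu+\alpha u\ln u$. Equation \eqref{lin} also expresses $kA'$ as a linear combination of $u$, $A$ and $uA'$. For $A'\neq0$ only two possibilities remain.
\begin{itemize}
\item $A=pu+\alpha$ with $p\alpha\neq0$. The terms free of $u$ give $\alpha r_1=-12kp$, so $P=c+h(\phi)/X$ with $c\neq0$. The terms linear in $u$ and free of $X$ then give $3pc=0$, a contradiction.
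\item $A=\alpha u^2$. Here $4r_2=r_1$, so $P=h(\phi)X^{5/7}$. Then $r_3$ is proportional to $X^{5/7}$ and cannot take the required value $-24k\alpha$.
\end{itemize}
Thus $A$ is constant and $Ar_1=r_3=0$. With spatial curvature, \emph{the only symmetric theories of this class are $P=P(X)$, with $\pd_\phi$, and $P=c/X$, with $\pd_\phi$ and $\pd_u$}, together with their conformal images.

\section{General solutions}\label{s5}

We return to $\Delta\neq0$ and integrate the field equations with arbitrary values of the charges.

\subsection{Two commuting symmetries}

For $k=0$, a commuting pair exists exactly in rows V, VI, VII and in row IV with $\lambda=\kappa\ell$. The following argument applies for any $k$. The components of commuting vectors \eqref{gen} are proportional in each variable separately. We can therefore choose $x(u)$, $y(v)$ and $\phi$ so that both vectors have constant components. With
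\begin{equation}
 \tilde\cN=\cN x'y',\qquad \tilde M=Mx'y',\qquad \tilde\Theta=\frac{\Theta-6k}{x'y'},
\end{equation}
the Lagrangian keeps its form, $L=(-3\dot x\dot y+\tilde M\dot\phi^2)/2\tilde\cN-\tilde\cN\tilde\Theta$. The function $\tilde\Theta$ depends only on $\tilde M$ and on the invariant combination $s=n_1x+n_2y+n_3\phi$.

In the gauge $\tilde\cN=1$, the conservation laws state that
\begin{equation}
 (p_x,p_y,p_\phi)=\left(-\tfrac32\dot y,\,-\tfrac32\dot x,\,\tilde M\dot\phi\right)=\mathbf c+\pi(t)\,\mathbf n
\end{equation}
for a constant vector $\mathbf c$. The equations for $\tilde M$ and for the lapse are algebraic,
\begin{equation}\label{alg}
 p_\phi^2=2\tilde M^2\tilde\Theta_{\tilde M},\qquad \tfrac23p_xp_y=(\tilde M\tilde\Theta)_{\tilde M}.
\end{equation}
Their Jacobian with respect to $(\pi,\tilde M)$ is $-2\tilde M\dot s\,(\tilde M\tilde\Theta)_{\tilde M\tilde M}$. Assume that $(M\Theta)_{MM}\neq0$, which excludes only scalars of cuscuton type. Wherever $\dot s\neq0$, equations \eqref{alg} determine $\pi$ and $\tilde M$, and hence all the velocities, as functions of $s$. The general solution follows from the quadratures $t=\int ds/\dot s$, $x=\int\dot x\,ds/\dot s$, and likewise for $y$ and $\phi$. This covers, for instance, the flat model $R+c_1R^{4/3}+c_2X^2$.

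\subsection{The theories $R^mX^n$}

For $k=0$ and $\Sigma\neq0$, the coordinates \eqref{xy} give $\tilde\Theta=c'\tilde M^b$, where $b=n/(m+n-1)\neq-1$. All three momenta are conserved, and the first of \eqref{alg} makes $\tilde M$ constant. Dividing the two equations in \eqref{alg}, we find the general solution
\begin{equation}
 x=x_0+x_1\phi,\qquad y=y_0+y_1\phi,\qquad \tilde M=\frac{3n}{\Sigma}x_1y_1 ,
\end{equation}
with four constants of integration. The values of $R$ and $X$ follow algebraically from \eqref{vars}, and the cosmic time from $d\tau=|d\phi|/\sqrt{2X}$. The scale factor is
\begin{equation}
 a\propto|x_0+x_1\phi|^{\frac{\Sigma}{4m+4n-5}},
\end{equation}
or $a=e^{(x_0+x_1\phi)/2}$ if $m+n=5/4$.

\subsection{The theories $(R-c)^{3/2}g(X)$ with any curvature}

Here $\Theta_u=c$ and $\Theta_\phi=0$. Let $w=af_R$, and let a dot now denote $d/d\tau$. We have $(R-c)^{1/2}=2f_R/3g$. The equation for $u$ and the charge $q$ of $\pd_\phi$ give
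\begin{equation}\label{w}
 \ddot w=\frac c3\,w,\qquad \dot\phi\,\frac{g'(X)}{g(X)^3}=\frac{27q}{8w^3},\qquad X=\tfrac12\dot\phi^2 .
\end{equation}
Thus $w(\tau)$ is elementary. Unless $\sqrt X\,g'/g^3$ is constant, which is the cuscuton case, $X(\tau)$ follows algebraically. The constraint is linear in $u$,
\begin{equation}
 \frac{3\dot u\dot w}{w}=cu-6k+\frac{4w^2}{27}\,\frac{g+4Xg'}{g^3}.
\end{equation}
For $\dot w\neq0$, the equation for $v$ is a consequence of the others by reparametrization invariance. Integrating, we obtain
\begin{equation}
 a^2=\dot w\int\frac{w}{\dot w^2}\left(\frac{4w^2}{81}\,\frac{g+4Xg'}{g^3}-2k\right)d\tau .
\end{equation}
For $c=0$ we have $w=j\tau$, where $-3j$ is the charge of $\pd_u$, and
\begin{equation}
 a^2=a_0^2-k\tau^2+\frac{4j^2}{81}\int\tau^3\,\frac{g+4Xg'}{g^3}\,d\tau .
\end{equation}
As a check, differentiating twice and using \eqref{w} gives $3(\ddot u+2k)/u=4f_R^2/9g^2$. The left-hand side is the Ricci scalar of the metric, and the right-hand side is the value of $R$ defined by $f_R$. For constant $g$ the solution reduces to the quartic polynomial familiar from $R^{3/2}$ gravity \cite{CdF,PTB}.

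\section{Conclusions}\label{s6}

We have determined all the variational point symmetries of vacuum FLRW cosmology in $f(R,\phi,X)$ gravity, for every spatial curvature and for every $f$ that does not reduce to scalars with quadratic kinetic terms. In the generic class, the flat models form seven families and the curved ones eight. The largest finite algebras have dimension five and four, respectively, and both belong to monomials. No symmetry requires a gauge function.

Generators that depend on the curvature exist only for $(R-c)^{3/2}g(\phi,X)$ and its mirror image. For the models linear in $R$, curvature removes every symmetry except the shift of the field and one extra generator for $P\propto1/X$. Outside the cuscuton case, two commuting symmetries reduce the generic theories to quadratures for arbitrary values of the charges.

The results are local and concern the background dynamics. They do not decide whether the perturbations of a given model are free of ghosts or gradient instabilities. This question, in particular for the family \eqref{EH}, remains open, as do the inclusion of matter and the classification of charges of higher order in the momenta.

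\appendix

\section{Reduction of the symmetry criterion}\label{A}

We apply \eqref{crit} to \eqref{L1}, letting $F$ and all components of $\xi$ depend on $(t,\cN,u,v,M,\phi)$. The terms cubic in the velocities are the kinetic term multiplied by $-\dot Q^I\pd_I\chi$. Hence $\chi=\chi(t)$, and subtracting \eqref{xinf} sets $\chi=0$. Denote by $A$, $B$, $C$ the components along $u$, $v$, $\phi$. The other coefficients give the following.
\begin{itemize}
\item Terms containing $\dot\cN$ or $\dot M$: the functions $A$, $B$, $C$, $F$ do not depend on $\cN$ or $M$.
\item Terms $\dot v^2$ and $\dot u^2$: $A_v=B_u=0$.
\item Terms $\dot u\dot\phi$ and $\dot v\dot\phi$: $3B_\phi=2MC_u$ and $3A_\phi=2MC_v$. Since $M$ is an independent variable, all four derivatives vanish.
\item Terms $\dot u$, $\dot v$ and $\dot\phi$: $-3B_t=2\cN F_u$, $-3A_t=2\cN F_v$ and $MC_t=\cN F_\phi$. Since $\cN$ is an independent variable, all six derivatives vanish.
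\item Terms $\dot u\dot v$ and $\dot\phi^2$: $\xi^\cN=\delta\,\cN$ and $\xi^M=(\delta-2C')M$.
\item Zeroth order term: $-\cN\,\hat\xi(\Theta-6k)=F_t$. Both sides vanish, again by the dependence on $\cN$.
\end{itemize}
This proves \eqref{gen} and \eqref{det}.

In Section \ref{slin} the kinetic term contains $-3\dot u^2$ in place of $-3\dot u\dot v$. The term $\dot u\dot\phi$ then gives $3A_\phi=MC_u$, so both derivatives vanish, and the term $\dot u^2$ gives $\delta=2A'$. The other steps are unchanged.

\section{Symmetries with $\delta\neq0$ in curved space}\label{B}

Let $k\neq0$, and let $\xi$ be a symmetry with $\delta\neq0$. We prove that $\Theta_u$ or $\Theta_v$ is a nonzero constant.

\subsection{Decomposition into weights}

We first show that either this conclusion already holds, or $\xi=\xi_0+\sum_{\ell\neq0}\xi_\ell$. Here each $\xi_\ell$ has the form \eqref{zeta}, and
\begin{equation}
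 \xi_0=(A_0+A_1\ln u)\,u\pd_u+(B_0+B_1\ln v)\,v\pd_v+C\pd_\phi .
\end{equation}
The decomposition has two further properties.
\begin{itemize}
\item[(i)] At most two nonzero weights occur. If there are two, one term is along $\pd_u$, the other is along $\pd_v$, and the weights do not add up to zero.
\item[(ii)] If a nonzero weight occurs, then $A_1B_1=0$.
\end{itemize}

The operator $M\pd_M$ commutes with $\hat\xi$. Applying it to \eqref{det} gives $\hat\xi\,\Pi=0$, where $\Pi=M\Theta_M$ is nonzero and of degree one. Section \ref{sgrav} therefore applies to $\Pi$. If $\Pi$ is not a monomial, $[D,\xi]$ is a multiple of a single vector \eqref{zeta}, and integrating \eqref{adD} gives the decomposition.

If $\Pi=h(\phi)u^{c_1}v^{c_2}M^b$, separation of variables in $\hat\xi\,\Pi=0$ shows that
\begin{equation}
 (1+b)A'+c_1\frac Au\qquad\text{and}\qquad(1+b)B'+c_2\frac Bv
\end{equation}
are constants. For $b\neq-1$, the homogeneous solutions have weights $\ell_i=-1-c_i/(1+b)$, and a logarithm appears only where $\ell_i=0$. Since $\ell_1+\ell_2=-3/(1+b)\neq0$, properties (i) and (ii) hold.

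For $b=-1$ we have $c_1+c_2=3$, and $\xi=\xi_0$ unless one of the $c_i$ vanishes. Say $c_1=0$. Then $B=B_0v$ and $\Theta=V(u,v,\phi)-\Pi$, where $V$ has degree one. Moreover, $\hat\xi V=6k\delta$ depends only on $u$. Put $\bar A=uA'-A$. By \eqref{adD},
\begin{equation}
 (\bar AV)_u=(\hat D-3)\,\hat\xi V ,
\end{equation}
which also depends only on $u$. Thus $\bar AV_v$ and $\bar AV_\phi$ are independent of $u$. If $V_v$ or $V_\phi$ is nonzero, its homogeneity forces $\bar A$ to be a multiple of a power of $u$, and the decomposition follows. If both vanish, then $V=cu$, with $c\neq0$ because $\delta\neq0$. In that case $\Theta_u=c$, as claimed.

\subsection{The lowest weight}

Let $\delta_\ell$ be the function $\delta$ of $\xi_\ell$. The functions $\hat\xi_\ell\Theta$ and $\delta_\ell$ are generalized eigenfunctions of $D$, with eigenvalues $\ell+1$ and $\ell$. Equation \eqref{det} therefore splits into
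\begin{equation}\label{chain}
 \hat\xi_{\ell-1}\Theta=6k\,\delta_\ell\qquad\text{for all }\ell .
\end{equation}
Let $\ell_*$ be the lowest weight with $\delta_{\ell_*}\neq0$. Then $\xi_{\ell_*-1}\neq0$ and $\delta_{\ell_*-1}=0$. For $\ell\neq0$ we have $\delta_\ell=(1+\ell)(\alpha u^\ell+\beta v^\ell)$, so $\ell_*-1$ equals $0$ or $-1$.

Suppose that $\ell_*=1$. From $\delta_0=0$ we get $\xi_0=A_0S+C\pd_\phi$, while $\xi_1=\alpha u^2\pd_u+\beta v^2\pd_v$ is nonzero. There are two cases.
\begin{itemize}
\item If $\xi_2=0$, then \eqref{chain} gives $\hat\xi_1\Theta=0$. Together with $[\xi_1,[\xi_1,\xi_0]]=0$, this implies $0=\hat\xi_1^2\hat\xi_0\Theta=6k\,\hat\xi_1^2\delta_1$. But $\hat\xi_1^2\delta_1$ contains the terms $24\alpha^3u^3$ and $24\beta^3v^3$, so it is not zero.
\item If $\xi_2\neq0$, then by (i) it commutes with $\xi_1$, and $\xi_3=0$. Thus $\hat\xi_2\Theta=0$, and $0=\hat\xi_2\hat\xi_1\Theta=6k\,\hat\xi_2\delta_2$. Up to the mirror map $\xi_2=\gamma v^3\pd_v$, and $\hat\xi_2\delta_2=15\gamma^2v^4\neq0$.
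\end{itemize}
Both cases are impossible.

Hence $\ell_*=0$, and $\xi_{-1}=\alpha\pd_u+\beta\pd_v$ is nonzero. By (i), $\xi_1=0$, so \eqref{chain} gives
\begin{equation}\label{l1}
 \hat\xi_0\Theta=0,\qquad \alpha\Theta_u+\beta\Theta_v=6k\,\delta_0 .
\end{equation}
The left-hand side of the second equation has degree zero, so $A_1+B_1=0$. By (ii) both coefficients vanish, and $\delta_0=A_0+B_0$ is a nonzero constant. Applying $[\hat\xi_{-1},\hat\xi_0]$ to $\Theta$, we find
\begin{equation}\label{l2}
 A_0\,\alpha\Theta_u+B_0\,\beta\Theta_v=-6k\,\delta_0^2 .
\end{equation}
If $A_0=B_0$, equations \eqref{l1} and \eqref{l2} give $A_0=-\delta_0=-2A_0$, which contradicts $\delta_0\neq0$. Therefore $A_0\neq B_0$, and the two equations determine $\alpha\Theta_u$ and $\beta\Theta_v$ as constants. Their sum is nonzero, so $\Theta_u$ or $\Theta_v$ is a nonzero constant. This completes the proof.

\end{document}
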